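\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spf}{Spf}

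\begin{document}

\title[Perfectoid purity via Witt coordinates]{Perfectoid purity of complete intersections via Witt coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek proved that perfectoid purity, perfectoid injectivity and their two limit variants agree for LCI rings, and that inversion of adjunction holds for such rings. We give short proofs of both theorems in the same generality. From perfectoid theory we need only the basic description of a perfectoid ring by the Witt vectors of its tilt. Prismatic cohomology, Andr\'e's flatness lemma and Galois descent are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime. In characteristic $p$, every map from a ring $R$ to a perfect ring factors through $R_\perf$, and this one ring detects both $F$-purity and $F$-injectivity. In mixed characteristic there is usually no initial perfectoid $R$-algebra. One can then test $R$ either against some perfectoid algebra or against the limit of all of them,
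\[
R_\perfd=\varprojlim_{R\to B,\ B\text{ perfectoid}}B,
\]
formed in the derived $\infty$-category $D(R)$. This is the \emph{absolute perfectoidization}.\footnote{It equals $\RG_{\mathrm{arc}}(\Spf R,\mathcal O)$, since perfectoid rings give a basis of the arc topology on which $\mathcal O$ is an acyclic sheaf \cite[Lemma 8.8, Proposition 8.10]{BS22}. We work only with the limit. As usual, cardinalities are bounded by a sufficiently large strong limit cardinal.}

Following \cite{BMP}, a Noetherian ring $R$ with $p$ in its Jacobson radical is \emph{perfectoid pure} if it has a pure map to a perfectoid ring. It is \emph{perfectoid injective} if it has a map to a perfectoid ring that is injective on $H^i_\m$ for all $i$ and all maximal ideals $\m$. Imposing the same conditions on $R\to R_\perfd$ defines \emph{lim-perfectoid pure} and \emph{lim-perfectoid injective} rings. Here a map $M\to N$ in $D(R)$ is called pure if it is a filtered colimit of maps $M\to N_\lambda$ that have retractions.

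We reprove Theorems A and B of \cite{BMP}.

\begin{theoremA}[Corollary \ref{cor:A}]
Let $R$ be a Noetherian ring whose Jacobson radical contains $p$ and whose local rings are complete intersections. If $R$ has one of the four properties above, then it has all four.
\end{theoremA}

\begin{theoremB}[Theorem \ref{thm:B}]
Let $(R,\m)$ be a local complete intersection with $p\in\m$, and let $f\in\m$ be a nonzerodivisor. If $R/fR$ is perfectoid injective, then so are the pair $(R,f)$ and the ring $R$.
\end{theoremB}

The main step is to show that $R_\perfd$ is Cohen--Macaulay and that its local cohomology in degree $\dim R_\m$ embeds in that of a single perfectoid ring (Theorem \ref{thm:CM}). In \cite[Section 4.3]{BMP} one first adjoins $p$-power roots of coordinates and perfectoidizes. The resulting ring is shown to be Cohen--Macaulay by the Hodge--Tate comparison or by Andr\'e's flatness lemma. One then returns to $R_\perfd$ in two stages, the first using descendability and Andr\'e's lemma, and the second using a Galois pullback square. That square also underlies the reduction to complete local rings.

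We choose lifts in place of roots. An element of a perfectoid ring $B$ need not have $p$-power roots, but it always lifts along the surjection $W(B^\flat)\to B$, whose kernel is generated by one element $\xi$. So the universal perfectoid algebra $U$ equipped with such a $\xi$ and with lifts of the coordinates maps to \emph{every} $\m$-adically complete perfectoid $R$-algebra, with no need for a cover. For formal reasons its \v Cech complex then computes the completion of $R_\perfd$. Two choices of lifts differ by arbitrary multiples of $\xi$, and it follows that all terms of this complex have the same depth. That depth is bounded by writing the equation $\xi z=w$ in Witt coordinates: modulo $\xi_0$, every component but the zeroth is, up to a unit, monic in a new variable.

Several ingredients have close precedents. Computing a limit from a weakly initial object is the \v Cech--Alexander method of crystalline and prismatic cohomology \cite[Section 4.3]{BS22}. A generic $\xi$ is used in \cite{Dri24,BL22} to present the Cartier--Witt stack. The ring in Section \ref{sec:divide} is, up to completion, the tilt of a perfect prismatic envelope. Our estimate for it is an elementary counterpart of \cite[Proposition 3.13]{BS22}; see also \cite{NC26} for explicit calculations with such envelopes. The final deductions of Theorems A and B follow \cite{BMP}, and the second goes back to Fedder \cite{Fed83}. For applications and extensions of these theorems, see \cite{Yos25,IY26b,CFM}. The comparison with Du Bois and log canonical singularities in \cite[Theorem C]{BMP} is a separate result, which we do not revisit.

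\section{Preliminaries}

\subsection{Depth}
Let $I$ be a finitely generated ideal of a ring, and let $M$ be a bounded below complex of modules. We compute $\RG_I(M)$ with the \v Cech complex and set
\[
\depth_I M=\inf\{i: H^i_I(M)\neq0\}.
\]
The functor $\RG_I$ depends only on $\sqrt I$, commutes with filtered colimits, and is unchanged by derived $I$-completion \cite[Tag 0A6W]{Stacks}. No $a\in I$ acts injectively on a nonzero $H^i_I(M)$. Hence, if $a\in I$ is a nonzerodivisor on a module $M$, then
\begin{equation}\label{eq:cut}
\depth_I M/aM=\depth_I M-1.
\end{equation}

\subsection{Perfectoid rings and completion}
We write Witt vectors as $w=(w_0,w_1,\dots)$, and call $\xi$ \emph{distinguished} if $\xi_1$ is a unit. We use the following basic facts; see \cite[Section 3.2]{BMS18}, \cite[Theorem 3.10]{BS22} and \cite[Section 2.1]{CS24}.

The perfectoid rings are exactly the rings $B=W(P)/\xi$, where $P$ is a perfect $\mathbf F_p$-algebra, $\xi$ is distinguished, and $P$ is $\xi_0$-adically complete. They are reduced, and products of perfectoid rings are perfectoid. The tilt $B^\flat=P$ and the surjection $\theta\colon W(B^\flat)\to B$ are functorial in $B$. The generators of $\ker\theta$ are exactly its distinguished elements, and they are nonzerodivisors. Maps $B\to B'$ of perfectoid rings correspond bijectively to maps $B^\flat\to B'^\flat$ that send $\xi$ into $\ker\theta$, and then $\xi$ is sent to a generator.

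We also use that a reduced ring which is derived complete along a finitely generated ideal is classically complete \cite[Tag 0G3I]{Stacks}.

\begin{lemma}[{cf.\ \cite[Proposition 2.1.11(e)]{CS24}}]\label{lem:complete}
Let $P$ be a perfect ring, let $\xi\in W(P)$ be distinguished, and let $\fa\subseteq W(P)$ be a finitely generated ideal containing $p$ and $\xi$. Write $\widehat P$ for the $\fa$-adic completion of $P$.
\begin{enumerate}
\item The ring $W(\widehat P)/\xi$ is perfectoid with tilt $\widehat P$. It and $W(\widehat P)$ are $\fa$-adically complete, and
\[
\depth_\fa W(\widehat P)/\xi=\depth_\fa\widehat P=\depth_\fa P.
\]
\item If $B=W(P)/\xi$ is perfectoid with tilt $P$, then $W(\widehat P)/\xi$ is both its derived and its classical $\fa$-adic completion. In particular, if $B$ is $\fa$-adically complete, then $P=\widehat P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in P$, the $t$-power torsion of the reduced ring $P$ is killed by $t$. So the derived $t$-completion of $P$ is $\varprojlim_m P/t^{p^m}$, which is again perfect. Treating the generators of $\fa$ one at a time, we see that the derived $\fa$-completion of $P$ is a perfect ring. Being reduced, it is classically complete and equals $\widehat P$. Thus $W(\widehat P)/\xi$ is perfectoid with tilt $\widehat P$.

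The $p$-complete ring $W(\widehat P)$ is the derived $\fa$-completion of $W(P)$, because this holds modulo $p$. Hence $W(\widehat P)/\xi$ is the derived $\fa$-completion of the cone of $\xi$ on $W(P)$. Both rings are reduced, so they are classically complete, and (b) follows. For the depths, apply \eqref{eq:cut} to $W(\widehat P)$ with $a=\xi$ and with $a=p$.
\end{proof}

\subsection{Maps out of a power series ring}\label{ss:S}
Let $C$ be a Cohen ring of a field $k$ of characteristic $p$, and let $S=C[[t_1,\dots,t_n]]$, with maximal ideal $\n$. Let $X\subseteq S$ consist of $t_1,\dots,t_n$ and lifts to $C$ of the elements of a $p$-basis of $k$. If $k$ is perfect, then $X=\{t_1,\dots,t_n\}$.

\begin{lemma}\label{lem:lift}
Let $A$ be an $\fa$-adically complete ring, and let $\lambda\colon S\to A/\fa$ be a ring map that kills $\n$. Every choice of lifts to $A$ of the elements $\lambda(x)$, $x\in X$, extends to a unique ring map $S\to A$ lifting $\lambda$.
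\end{lemma}

\begin{proof}
Let $(S_0,\n_0)$ be the polynomial ring $\mathbf Z[X]$ localized at $(p,t_1,\dots,t_n)$. The map $S_0\to S$ is flat and $\n_0S=\n$. Its residue field extension is formally \'etale, because we used a $p$-basis \cite[\S26]{Mat}. Hence $S_0/\n_0^r\to S/\n^r$ is formally \'etale for each $r$: it is formally smooth by \cite[Theorem 28.10]{Mat}, and its differentials vanish since they do so modulo the nilpotent ideal $\n_0$. The chosen lifts make $A/\fa^r$ an $S_0/\n_0^r$-algebra. So $\lambda$ lifts uniquely to an $S_0$-algebra map $S\to A/\fa^r$, and we pass to the limit.
\end{proof}

\section{Dividing by a distinguished element}\label{sec:divide}

This section contains the one computation in the paper. Let $Q$ be a perfect ring and let $\xi,w\in W(Q)$. Put
\[
P=Q[z_0^{1/p^\infty},z_1^{1/p^\infty},\dots],\qquad z=(z_0,z_1,\dots)\in W(P),\qquad e_i=(\xi z)_i-w_i\in P,
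\]
and define the perfect ring
\[
Q\{w/\xi\}=P\big/\sqrt{(e_0,e_1,\dots)}.
\]
For a perfect $Q$-algebra $Q'$, the $Q$-algebra maps $Q\{w/\xi\}\to Q'$ are the solutions of $\xi z=w$ in $W(Q')$.

\begin{proposition}\label{prop:divide}
If $\xi$ is distinguished and $I\subseteq Q$ is a finitely generated ideal containing $\xi_0$, then
\[
\depth_I Q\{w/\xi\}\geq\depth_I Q-1.
\]
\end{proposition}

\begin{proof}
We first claim that, in $Q[z_0,z_1,\dots]$,
\begin{equation}\label{eq:monic}
e_{i+1}\equiv \xi_1^{p^i}z_i^p+(\text{a polynomial in }z_0,\dots,z_{i-1})\pmod{\xi_0}.
\end{equation}
Let $F$ and $V$ denote Frobenius and Verschiebung. After setting $\xi_0=0$, we have $\xi=V\alpha$ with $\alpha=(\xi_1,\xi_2,\dots)$. Thus $\xi z=V(\alpha\cdot Fz)$, and $(\xi z)_{i+1}$ is the $i$th component of
\[
\alpha\cdot Fz=\alpha\cdot(z_0^p,\dots,z_{i-1}^p,0,0,\dots)+V^i\bigl(F^i\alpha\cdot(z_i^p,z_{i+1}^p,\dots)\bigr).
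\]
Since $(a+V^ib)_i=a_i+b_0$ for all Witt vectors $a,b$, the claim follows.

Fix $r$, and let $K$ be the Koszul complex $K(e_1,\dots,e_r;P)$, a complex of free $Q$-modules. Suppose $M$ is a $Q$-module killed by $\xi_0$. By \eqref{eq:monic}, each $e_{i+1}$ acts on $M[z_0,z_1,\dots]$ as a unit times a monic polynomial in $z_i$, while the actions of $e_1,\dots,e_i$ do not involve $z_i$. So $e_{i+1}$ is a nonzerodivisor on the quotient by $e_1,\dots,e_i$. As $P$ is free over $Q[z_0,z_1,\dots]$, the complex $M\otimes_QK$ has cohomology only in degree $0$. By extensions and filtered colimits, the same holds for every $\xi_0$-power torsion module $M$, and in particular for $M=H^j_I(Q)$. From $\RG_I(K)=\RG_I(Q)\otimes_QK$ we get $\depth_IK\geq\depth_IQ$. Taking the cone of $e_0$ gives
\begin{equation}\label{eq:koszul}
\depth_IK(e_0,\dots,e_r;P)\geq\depth_IQ-1.
\end{equation}

To pass to the radical we use a familiar device, cf.\ \cite{AH97} and \cite[Lemma 3.16]{BS17}. For an element $e$ of any perfect ring $A$, we have $A/\sqrt{(e)}\simeq\varinjlim_mK(e^{1/p^m};A)$, where the transition maps are $1$ in degree $0$ and $e^{1/p^m-1/p^{m+1}}$ in degree $-1$. Indeed, $\sqrt{(e)}=\bigcup_m e^{1/p^m}A$, and the transition maps kill $H^{-1}$ because $A$ is reduced. Applying this to $e_0,\dots,e_r$ in turn, we obtain
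\[
P\big/\sqrt{(e_0,\dots,e_r)}\simeq\varinjlim_mK(e_0^{1/p^m},\dots,e_r^{1/p^m};P).
\]
Frobenius is an automorphism of $P$ that preserves $\sqrt{IP}$, so each term on the right has the same depth as the complex in \eqref{eq:koszul}. Taking the colimit over $m$ and then over $r$ finishes the proof.
\end{proof}

\section{Absolute perfectoidization of a complete intersection}\label{sec:perfd}

Let $R$ be a Noetherian ring, and let $\m\ni p$ be a maximal ideal such that $R_\m$ is a complete intersection of dimension $d$. Choose a presentation of the $\m$-adic completion
\[
\widehat R=S/(g_1,\dots,g_c),\qquad d=n+1-c,
\]
with $S$ and $X$ as in Section \ref{ss:S}. Any surjection $S\to\widehat R$ will do \cite[Theorem 21.2]{Mat}. We allow $R$ to have $p$-torsion.

Let $\cP$ be the category of $\m$-adically complete perfectoid $R$-algebras. Its objects are naturally $\widehat R$-algebras. For $B\in\cP$, put $\fa_B=\theta^{-1}(\m B)$. By Lemma \ref{lem:complete}, the rings $B^\flat$ and $W(B^\flat)$ are $\fa_B$-adically complete, and $\depth_\m B=\depth_{\fa_B}B^\flat$.

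\subsection{The universal frame}

\begin{definition}
A \emph{frame} on $B\in\cP$ is a pair $(\xi,\sigma)$, where $\xi$ generates $\ker\theta$ and $\sigma\colon S\to W(B^\flat)$ is a ring map lifting the structure map $S\to B$. The set of frames on $B$ is denoted $\Fr(B)$. It is functorial in $B$.
\end{definition}

To give $\sigma$ is the same as to give, for each $x\in X$, a lift to $W(B^\flat)$ of the image of $x$ in $B$. Indeed, Lemma \ref{lem:lift} for $W(B^\flat)$ extends such lifts to a unique $\sigma$ lifting $S\to B/\m B$, and its uniqueness statement for $B$ shows that $\theta\sigma$ is the structure map. In particular, \emph{every $B\in\cP$ has a frame}. Since $\xi$ is a nonzerodivisor, one frame $(\xi,\sigma)$ determines a bijection
\begin{equation}\label{eq:frames}
W(B^\flat)^\times\times W(B^\flat)^X\xrightarrow{\ \sim\ }\Fr(B),\qquad (u,y)\longmapsto\bigl(u\xi,\ x\mapsto\sigma(x)+\xi y_x\bigr).
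\end{equation}

\begin{proposition}\label{prop:U}
There is an object $U\in\cP$ such that $\Hom_\cP(U,B)=\Fr(B)$ naturally in $B$. It satisfies $\depth_\m U\geq d$.
\end{proposition}

\begin{proof}
Take indeterminates $\xi_i$ for $i\geq0$, and $x^{(i)}$ for $x\in X$ and $i\geq1$. Set
\[
Q=\Bigl((S/p)[\xi_0,\xi_1^{\pm1},\xi_2,\dots][x^{(i)}:x\in X,\ i\geq1]\Bigr)_\perf.
\]
In $W(Q)$, let $\xi=(\xi_0,\xi_1,\dots)$ and $\fa=(p,\xi,[t_1],\dots,[t_n])$. The ideal $\fa Q$ is generated by $\xi_0,t_1,\dots,t_n$, which is a regular sequence on the ring inside the parentheses. Taking the colimit along Frobenius gives $\depth_\fa Q\geq n+1$.

By Lemmas \ref{lem:complete} and \ref{lem:lift}, the map $S\to Q/\fa Q$ lifts to a ring map $\sigma\colon S\to W(\widehat Q)$ with $\sigma(x)=(x,x^{(1)},x^{(2)},\dots)$ for $x\in X$. By the uniqueness in Lemma \ref{lem:lift}, its reduction modulo $p$ is the structure map $S\to\widehat Q$. Define
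\[
P=\widehat Q\{\sigma(g_1)/\xi\}\cdots\{\sigma(g_c)/\xi\},\qquad U=W(\widehat P)/\xi,
\]
where all completions are $\fa$-adic. Each $\sigma(g_j)$ vanishes in $U$, so $\sigma$ makes $U$ an $\widehat R$-algebra, and $\m U=\fa U$. By Lemma \ref{lem:complete}, $U$ lies in $\cP$ and $(\xi,\sigma)$ is a frame on it. The same lemma and Proposition \ref{prop:divide} give
\[
\depth_\m U=\depth_\fa P\geq\depth_\fa\widehat Q-c\geq n+1-c=d.
\]

Now let $(\xi',\sigma')$ be a frame on $B\in\cP$. We must show that exactly one map $\widehat P\to B^\flat$ carries $(\xi,\sigma)$ to $(\xi',\sigma')$; the induced map $U\to B$ is then automatically $R$-linear. Such a map must agree with $\sigma'\bmod p$ on $S/p$, and must send $\xi_i$ to $\xi_i'$ and $x^{(i)}$ to $\sigma'(x)_i$. These rules define a map $Q\to B^\flat$. It sends $\fa Q$ into $\fa_BB^\flat$, so it extends uniquely to $\widehat Q$. The extension carries $\sigma$ to $\sigma'$ by the uniqueness in Lemma \ref{lem:lift}. Finally, each $\sigma'(g_j)$ lies in $\ker\theta$ and so is uniquely divisible by $\xi'$. Hence the map extends uniquely to $P$, and then to $\widehat P$.
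\end{proof}

\begin{lemma}\label{lem:coproduct}
For every $B\in\cP$, the coproduct $B\sqcup U$ exists in $\cP$ and has the same depth as $B$.
\end{lemma}

\begin{proof}
Choose a frame $(\xi,\sigma)$ on $B$, and set
\[
P=\Bigl(B^\flat[u_0^{\pm1},u_1,u_2,\dots][y_{x,i}:x\in X,\ i\geq0]\Bigr)_\perf,\qquad B_1=W(\widehat P)/\xi,
\]
where the completion is $\fa_B$-adic. As $P$ is a free $B^\flat$-module of positive rank, Lemma \ref{lem:complete} shows that $B_1$ lies in $\cP$ and has the same depth as $B$.

Given $B\to B'$ in $\cP$, the $B$-algebra maps $B_1\to B'$ are the $B^\flat$-algebra maps $P\to B'^\flat$. These are the pairs $(u,y)\in W(B'^\flat)^\times\times W(B'^\flat)^X$. By \eqref{eq:frames}, applied to the frame that $B'$ inherits from $B$, they correspond naturally to the elements of $\Fr(B')=\Hom_\cP(U,B')$. Thus $B_1=B\sqcup U$.
\end{proof}

\subsection{Cohen--Macaulayness and the four notions}

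\begin{theorem}\label{thm:CM}
We have $H^i_\m(R_\perfd)=0$ for $i<d$, and the map $H^d_\m(R_\perfd)\to H^d_\m(U)$ is injective.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:complete}(b), derived $\m$-completion $B\mapsto\widehat B$ is left adjoint to the inclusion of $\cP$ in the category of all perfectoid $R$-algebras. Derived completion commutes with limits, and precomposing a diagram with a left adjoint preserves its limit. Hence, as in \cite[Proposition 3.3]{IY26a},
\[
(R_\perfd)^{\wedge\m}\simeq\varprojlim_{R\to B}\widehat B\simeq\varprojlim_{B\in\cP}B.
\]

Let $U^j$ be the coproduct of $j+1$ copies of $U$ in $\cP$. By Proposition \ref{prop:U} and Lemma \ref{lem:coproduct}, it exists and has depth at least $d$. For each $B\in\cP$, the simplicial set $\Hom_\cP(U^\bullet,B)=\Fr(B)^{\bullet+1}$ is contractible, since $\Fr(B)$ is nonempty. By the cofinality criterion \cite[Theorem 4.1.3.1]{Lur09} (see also \cite[Tag 07JM]{Stacks}), the limit over $\cP$ is the limit of $U^\bullet$. That is,
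\[
(R_\perfd)^{\wedge\m}\simeq\bigl(U^0\to U^1\to U^2\to\cdots\bigr),
\]
and the map to $U=U^0$ is the projection. Its fiber is a complex in degrees $\geq1$ whose terms have depth at least $d$, so the fiber has depth at least $d+1$. Therefore $H^i_\m(R_\perfd)\to H^i_\m(U)$ is injective for $i\leq d$. The target vanishes for $i<d$.
\end{proof}

\begin{corollary}\label{cor:A}
Theorem A holds.
\end{corollary}

\begin{proof}
Every map from $R$ to a perfectoid ring $B$ factors through $R_\perfd$, so perfectoid injective rings are lim-perfectoid injective. If $R\to B$ is pure, it is a filtered colimit of split injections of modules $R\to B_\lambda$ \cite[Tag 058K]{Stacks}. Then $R\to R_\perfd$ is the filtered colimit of the maps $R\to R_\perfd\times_BB_\lambda$, each of which has a retraction. So perfectoid pure rings are lim-perfectoid pure. Each kind of purity implies the corresponding injectivity, because local cohomology commutes with filtered colimits.

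It remains to show that $R$ is perfectoid pure if it is lim-perfectoid injective. For a maximal ideal $\m$, write $U(\m)$ for the ring $U$ above, and put $d=\dim R_\m$. By Theorem \ref{thm:CM}, the map $H^d_\m(R)\to H^d_\m(U(\m))$ is injective. As $R_\m$ is Gorenstein, $E=H^d_\m(R)$ is the injective hull of $R/\m$, and this map is $E\to E\otimes_RU(\m)$. It factors through $E\otimes_RB$, where $B$ is the perfectoid ring $\prod_\m U(\m)$. So $E\to E\otimes_RB$ is injective, which means that $R_\m\to B_\m$ is pure \cite[Proposition 6.11]{HR74}. This holds for every $\m$, so $R\to B$ is pure.
\end{proof}

\begin{remark}
We have no need for the auxiliary ring of \cite[Section 4.3]{BMP}, but the same argument shows that it is Cohen--Macaulay. Suppose $R=\widehat R$ is finite over $S'=C[[t_1,\dots,t_m]]\subseteq S$, and let $T$ be a perfectoid ring flat over $S'$. The ring in question is the initial perfectoid $R\otimes_{S'}T$-algebra $B$. Replace $T$ and $B$ by their completions, which does not change their depths, and fix a frame on $T$ over $S'$. Repeat the construction of Proposition \ref{prop:U} with
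\[
Q=\bigl(T^\flat[t_j^{(i)}:m<j\leq n,\ i\geq0]\bigr)_\perf,\qquad\sigma(t_j)=(t_j^{(0)},t_j^{(1)},\dots)\quad(j>m).
\]
Again $Q$ has depth at least $n+1$. We obtain an $R\otimes_{S'}T$-algebra in $\cP$, of depth at least $d$, that parametrizes the lifts of $t_{m+1},\dots,t_n$ along $\theta$. As in Lemma \ref{lem:coproduct}, its tilt is the completion of a perfected polynomial ring over $B^\flat$. Hence $\depth_\m B\geq d$.
\end{remark}

\section{Inversion of adjunction}

Let $(R,\m)$ be a Noetherian local ring with $p\in\m$, and let $f$ be a nonzerodivisor. As in \cite[Section 6]{BMP}, the pair $(R,f)$ is \emph{perfectoid injective} if there is a perfectoid $R$-algebra with compatible roots $f^{1/p^e}$ such that $H^i_\m(fR)\to H^i_\m(I)$ is injective for all $i$. Here $I$ is the $p$-adic closure of the ideal generated by these roots. To obtain the roots, we require the lift of $f$ in a frame to be a Teichm\"uller representative.

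\begin{theorem}\label{thm:B}
Suppose $R$ is a complete intersection, $f\in\m$, and $R/fR$ is perfectoid injective. Then $(R,f)$ and $R$ are perfectoid injective.
\end{theorem}

\begin{proof}
In Section \ref{sec:perfd}, choose $S\to\widehat R$ so that $t_1\mapsto f$. Repeat the proof of Proposition \ref{prop:U} with the indeterminates $t_1^{(i)}$, $i\geq1$, replaced by $0$, so that $\sigma(t_1)=[t_1]$. This gives $U'\in\cP$ with $\depth_\m U'\geq d$ which is universal for the frames in which $\sigma(t_1)$ is a Teichm\"uller representative. The elements $f^{1/p^e}=\theta([t_1^{1/p^e}])$ are compatible roots of $f$ in $U'$. Let $I\subseteq U'$ be the $p$-adic closure of the ideal they generate.

Choose a perfectoid $R/fR$-algebra $B$ such that $H^{d-1}_\m(R/fR)\to H^{d-1}_\m(B)$ is injective. By Lemma \ref{lem:complete}(b) we may assume $B\in\cP$. Since $f=0$ in $B$, there is a frame on $B$ that sends $t_1$ to $0$. The resulting map $U'\to B$ kills every $f^{1/p^e}$, and hence kills $I$. Consider the commutative square whose horizontal arrows are connecting maps:
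\[
\begin{CD}
H^{d-1}_\m(R/fR) @>{\partial}>> H^d_\m(fR)\\
@V{\alpha}VV @VV{\beta}V\\
H^{d-1}_\m(U'/I) @>{\partial'}>> H^d_\m(I).
\end{CD}
\]
The map $\alpha$ is injective because $R/fR\to B$ factors through $U'/I$. The map $\partial'$ is injective because $H^{d-1}_\m(U')=0$. So $\beta$ is injective on the image of $\partial$, which is the submodule of $H^d_\m(fR)$ killed by $f$. Since $\ker\beta$ is $f$-power torsion, it must be zero. Also $H^i_\m(fR)=0$ for $i\neq d$, so $(R,f)$ is perfectoid injective.

Finally, the map $R\cong fR\to I$ factors as $R\to U'\xrightarrow{\,f\,}I$. Hence $H^d_\m(R)\to H^d_\m(U')$ is injective, and $R$ is perfectoid injective.
\end{proof}

\end{document}
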